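\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\arabic{enumi})}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\rD}{{\rm D}}
\newcommand{\ee}{\varepsilon}
\newcommand{\uPD}{u_{\rm PD}}
\newcommand{\uch}{u_{\rm ch}}
\newcommand{\step}[2]{\par\medskip\noindent{\bf Step #1} --- #2\\}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Grazing bifurcations of invariant tori.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A grazing bifurcation occurs when an attractor of an impacting system first touches the impacting surface. If the attractor is periodic, the ensuing dynamics are governed by the Nordmark map. If it is quasiperiodic, they have been understood only through truncated maps and simulation. We obtain a normal form for attracting two-frequency tori with a Diophantine rotation number, in any number of dimensions. A local attractor persists, and at a parameter distance $\mu$ past grazing the map from one impact to the next is $\cO(\sqrt{\mu})$-close to an explicit one-dimensional map. This map depends on one real constant and on a planar lattice that does not converge as $\mu \to 0$. We deduce that, for almost every rotation number, the bifurcation is an accumulation point of intervals with stable periodic motion, and also of intervals on which almost every nearby orbit is chaotic. Both have positive logarithmic density, and the density of stable single-impact motion is a universal function of the constant. In contrast, a quasiperiodic torus of a Filippov system survives a grazing-sliding bifurcation and no chaos is created. The results are applied to a van der Pol oscillator with a vibrating stop.
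\end{abstract}

\section{Introduction}
\label{sec:intro}

A component that vibrates near a rigid stop behaves as a smooth system until it reaches the stop. The parameter value at which contact first occurs is a {\em grazing bifurcation}. Although the first impacts are gentle, their effect is large. An orbit that would have overshot the stop by a distance $\ee$ arrives with speed of order $\sqrt{\ee}$, and is displaced in phase space by the same order.

The standard model for this situation \cite{DiBu08} is
\begin{equation}
\begin{aligned}
\dot{X} &= F(X;\mu), && \text{while } H(X;\mu) > 0, \\
X &\mapsto X + \cL_F H(X;\mu)\, W(X;\mu), && \text{when } H(X;\mu) = 0 \text{ and } \cL_F H(X;\mu) < 0.
\end{aligned}
\label{eq:sys}
\end{equation}
Here $X \in \mathbb{R}^n$ is the state, $\mu \in \mathbb{R}$ is a parameter, and the Lie derivative $\cL_F H = \nabla H^{\sf T} F$ is the velocity relative to the {\em impacting surface} $\Sigma = \{ H = 0 \}$. When a limit cycle grazes $\Sigma$, its Poincar\'e map acquires a square-root singularity \cite{No91}. Depending on the multipliers of the cycle, the result may be period-adding, chaos, or a jump to a distant attractor \cite{ChOt94,FrNo97}.

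Many oscillations involve two frequencies, and then the object that grazes $\Sigma$ is an invariant torus. Dankowicz, Piiroinen, and Nordmark \cite{DaPi02} derived the square-root correction to the flow for this scenario in three dimensions and tested it numerically. Thota and Dankowicz \cite{ThDa06a,ThDa06b} extended the calculations to tori of higher codimension, and suggested that a local attractor persists because quasiperiodicity forces long waits between impacts. The curve on which a torus grazes near a Neimark-Sacker bifurcation was located in \cite{CoDe10}, and tangent tori of Hamiltonian impact systems, which have no attractors, were analysed in \cite{PnRo22}. To our knowledge, no normal form has been justified for the grazing of an attracting torus, and there is no theorem that says what motion it creates.

This paper supplies both. If the torus crosses $\Sigma$ by a distance of order $\mu$, the phases that lead to an impact fill an interval whose length is of order $\sqrt{\mu}$. An impact shifts the phase by the same order. The orbit then needs many turns around the torus to come back to the interval, during which its distance from the torus becomes negligible. With the interval rescaled to $-1 < y < 1$, the map from one impact to the next is therefore close to
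\begin{equation}
y \mapsto y + b \sqrt{1-y^2} - u,
\label{eq:nfIntro}
\end{equation}
where $b$ is a constant and $u$ is the first coordinate of a point in a certain lattice. A one-dimensional limit of the impact-to-impact map was obtained for periodic grazing by Nordmark \cite{No97}, and we take the lattice description of returns under a rotation from Marklof and Str\"ombergsson \cite{MaSt10,MaSt17}. As $\mu \to 0$, the lattice typically becomes equidistributed in the space of all lattices. So there is no single attractor that is born in the bifurcation. Periodic and chaotic motion alternate infinitely often.

The results are stated in \S\ref{sec:thm}. The normal form is justified in \S\ref{sec:proof}. In \S\ref{sec:windows} we construct windows of periodic and chaotic motion for the untruncated system \eqref{eq:sys}, and in \S\ref{sec:density} we determine how often they occur. Filippov systems are treated in \S\ref{sec:sliding}, an example is given in \S\ref{sec:example}, and remaining questions are collected in \S\ref{sec:conc}. Appendix \ref{app:disc} contains the local calculations near the point of contact.

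\section{Statement of the main results}
\label{sec:thm}

We begin with the assumptions on the torus and its contact with $\Sigma$, then define the normal form and state four theorems. Throughout, $n \ge 3$, some components of $X$ may be angles, $F$, $H$, and $W$ are $C^\infty$, $\nabla H \ne 0$ on $\Sigma$, and the reset law in \eqref{eq:sys} maps $\Sigma$ into itself. Solutions of $\dot{X} = F(X;\mu)$ that ignore $\Sigma$ are called {\em free orbits}.

\subsection{An invariant torus}

Let $\mathbb{T} = \mathbb{R}/\mathbb{Z}$. Suppose $K : \mathbb{T}^2 \to \mathbb{R}^n$ is a $C^\infty$ embedding with $F(K(\varphi);0) = \rD K(\varphi) \Omega$, where $\Omega = (\Omega_1,\Omega_2)$ and $\Omega_2 > 0$. Then $\cT = K(\mathbb{T}^2)$ is an invariant torus with rotation number $\omega = \Omega_1/\Omega_2$. We assume that for some $\alpha, \gamma > 0$,
\begin{equation}
|q \omega - p| \ge \gamma q^{-\alpha}, \qquad \text{for all integers $p$ and $q \ge 1$},
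\label{eq:aDio}
\end{equation}
as is true for almost every $\omega$. We also assume
\begin{equation}
\text{$\cT$ is normally attracting}.
\label{eq:aAttr}
\end{equation}
That is, its tangent bundle has a continuous complement $E^s$ that is invariant and exponentially contracted under the linearised free flow. For small $\mu$ the free flow then has an invariant torus $\cT_\mu$ near $\cT$, whose rotation number we denote by $\omega(\mu)$.

\subsection{Grazing}

Suppose $\cT$ touches $\Sigma$ quadratically at the single point $X_0 = K(0)$:
\begin{equation}
H(X_0;0) = 0, \quad H(K(\varphi);0) > 0 \text{ for } \varphi \ne 0, \quad
A = \rD^2 (H \circ K)(0) \text{ is positive-definite}.
\label{eq:aTouch}
\end{equation}
The torus crosses $\Sigma$ at a non-zero rate if
\begin{equation}
\sigma = -\frac{d}{d \mu} \min_{X \in \cT_\mu} H(X;\mu) \Big|_{\mu = 0} > 0,
\label{eq:aTrans}
\end{equation}
and the coefficient of restitution at $X_0$ is positive if
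\begin{equation}
r = -1 - \cL_W \cL_F H(X_0;0) > 0.
\label{eq:aRest}
\end{equation}
There is a unique $w \in \mathbb{R}^2$ with $W(X_0;0) - \rD K(0) w \in E^s$. Our last assumption is
\begin{equation}
b = \sqrt{\det A} \, (\Omega_1 w_2 - \Omega_2 w_1) > 0.
\label{eq:ab}
\end{equation}
Replacing $\varphi_1$ with $-\varphi_1$ reverses the signs of $b$ and $\omega$, so \eqref{eq:ab} only excludes $b = 0$. It says that an impact moves the state across the orbits on the torus, and not merely along them. We also put
\begin{equation}
a = \frac{\Omega_2^2 \det A}{2\, \Omega^{\sf T} A \Omega}, \qquad
s = \sqrt{\frac{\sigma \mu}{a}}, \qquad
m = \sqrt{1+b^2}.
\label{eq:asm}
\end{equation}

\subsection{The Poincar\'e map}

Near $\cT$, let $\Pi$ be a cross-section of the flow that meets $\cT$ in the circle $\varphi_2 = -\frac{1}{2}$. Let $P$ and $Q$ be the return maps to $\Pi$ of the free flow and of \eqref{eq:sys}, respectively. We refer to one iterate as a {\em turn}. For $x \in \Pi$, let $h(x)$ be the minimum of $H$ over one turn of the free orbit of $x$. We call $x$ an {\em impact point} if $h(x) < 0$, and a {\em grazing point} if $h(x) = 0$. A periodic orbit of $Q$ is {\em linearly stable} if it has no grazing point and all its multipliers have modulus less than $1$.

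\subsection{The normal form}

Let
\begin{equation}
k(y) = \begin{cases} y + b \sqrt{1-y^2}, & |y| \le 1, \\ y, & |y| \ge 1. \end{cases}
\end{equation}
On $[-1,1]$ this function is concave, with maximum $k(\frac{1}{m}) = m$.

Let $\Lambda \subset \mathbb{R}^2$ be a unimodular lattice and let $\eta > 0$. We say $y$ is {\em $\eta$-regular} for $\Lambda$ if $|y| \le 1 - \eta$ and there exists $(u,v) \in \Lambda$, with $0 < v \le \frac{1}{\eta}$, such that
\begin{equation}
|k(y) - u| \le 1 - \eta, \qquad
|k(y) - u'| \ge 1 + \eta \ \text{ for all other $(u',v') \in \Lambda$ with $0 < v' \le v$}.
\label{eq:regular}
\end{equation}
We say $y$ is {\em regular} if it is $\eta$-regular for some $\eta$. For such $y$ the normal form is
\begin{equation}
T_\Lambda(y) = k(y) - u.
\end{equation}
In words, we apply $k$, then subtract the first coordinate of the lowest lattice point in the upper half-plane that brings us back to $(-1,1)$. The lattice relevant to \eqref{eq:sys} is
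\begin{equation}
\Lambda(\mu) = \left\{ \left( \frac{p - q \omega(\mu)}{s}, \, q s \right) \,\middle|\, p, q \in \mathbb{Z} \right\}.
\label{eq:lattice}
\end{equation}

\subsection{Theorem statements}

In the first three theorems we consider \eqref{eq:sys} subject to \eqref{eq:aDio}--\eqref{eq:ab}.

\begin{theorem}[normal form]
There exist $C > 0$, a neighbourhood $\cU$ of $\cT$, and $\mu$-dependent coordinates $(\theta,z) \in \mathbb{T} \times \mathbb{R}^{n-2}$ on $\Pi$, such that with $y = \theta/s$ and $\zeta = z/s^3$ the following hold.
\begin{enumerate}
\item
For all small $\mu > 0$, every orbit that starts in $\cU \cap \{ H > 0 \}$ exists for all positive time and eventually stays within $C \sqrt{\mu}$ of $\cT$. All but finitely many of its impact points have $|y| \le 1 + C s$ and $|\zeta| \le 1$.
\item
Fix $\eta > 0$. If $\mu > 0$ is small, $y$ is $\eta$-regular for $\Lambda(\mu)$, and $|\zeta| \le 1$, then $(y,\zeta)$ is an impact point. The next impact point $R(y,\zeta)$ is reached after $v/s$ turns, with $v$ as in \eqref{eq:regular}, and, uniformly in $y$ and $\zeta$,
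\begin{equation}
R(y,\zeta) = \begin{bmatrix} T_{\Lambda(\mu)}(y) \\ 0 \end{bmatrix} + \cO(\sqrt{\mu}), \qquad
\rD R(y,\zeta) = \begin{bmatrix} k'(y) & 0 \\ 0 & 0 \end{bmatrix} + \cO(\sqrt{\mu}).
\label{eq:nf}
\end{equation}
\end{enumerate}
\label{th:nf}
\end{theorem}

Item 1 confirms, for Diophantine two-frequency tori of any codimension, the persistence suggested in \cite{ThDa06a}. To describe the motion that persists, let
\begin{equation}
\uPD = \frac{b^2}{\sqrt{4+b^2}}, \qquad \uch = 1 - \frac{2}{\sqrt{4+b^2}}.
\end{equation}

\begin{theorem}[windows]
Fix $0 < u_1 < u_2$ and $0 < v_1 < \frac{1}{1+m}$. There exist $\mu_0, c_0 > 0$ such that the following hold whenever $0 < \mu < \mu_0$ and there are coprime integers $p$ and $q \ge 1$ with
\begin{equation}
u_1 \le \frac{p - q \omega(\mu)}{s} \le u_2, \qquad q s \le v_1.
\label{eq:window}
\end{equation}
\begin{enumerate}
\item
If $\uPD < u_1$ and $u_2 < b$, then $Q$ has a linearly stable period-$q$ orbit in $\cU$ with exactly one impact point. If also $\frac{b^2}{m} < u_1$ and $u_2 < 1$, this orbit attracts almost every point of $\Pi \cap \cU$.
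\item
If $u_2 < \uch$, then
\begin{equation}
\liminf_{j \to \infty} \frac{1}{j} \log \left\| \rD Q^j(x) \right\| \ge c_0 \sqrt{\mu},
\label{eq:lyap}
\end{equation}
for every $x \in \Pi \cap \cU$ whose orbit has no grazing point, and hence for almost every $x \in \Pi \cap \cU$. In particular, $\cU$ contains no linearly stable periodic orbit. Moreover, every sequence in $\{ 2q, 3q \}^{\mathbb{Z}}$ is realised by an orbit in $\cU$ as the numbers of turns between its consecutive impacts.
\end{enumerate}
\label{th:windows}
\end{theorem}

The chaos in item 2 is robust in the sense of \cite{BaYo98}, as it holds on whole intervals of $\mu$. To count the windows, define the {\em logarithmic density} of a set $M \subset (0,1)$ to be the limit of
$\frac{1}{|\log \ee|} \int_{M \cap [\ee,1)} \frac{d\mu}{\mu}$
as $\ee \to 0$. The {\em lower} logarithmic density is the corresponding $\liminf$.

\begin{theorem}[cascade]
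There is a set of full Lebesgue measure, not depending on the system, such that if $\omega$ belongs to this set then the following hold.
\begin{enumerate}
\item
The set $M_{\rm per}$ of all $\mu$ for which $Q$ has a linearly stable periodic orbit in $\cU$ with exactly one impact point has a logarithmic density $\Phi(b)$. It depends only on $b$, and
\begin{equation}
\Phi(b) \ge \frac{6 (b - \uPD)}{\pi^2 (1+m)} > 0.
\label{eq:densPer}
\end{equation}
\item
Almost every point of $\Pi \cap \cU$ has a positive Lyapunov exponent for all $\mu$ in an open set $M_{\rm ch}$, disjoint from $M_{\rm per}$, whose lower logarithmic density is at least
\begin{equation}
\frac{6 \uch}{\pi^2 (1+m)} > 0.
\label{eq:densCh}
\end{equation}
\end{enumerate}
\label{th:cascade}
\end{theorem}

Lastly, replace the reset law by a second $C^\infty$ vector field, $\dot{X} = F_L(X;\mu)$ for $H < 0$, and use Filippov's convention on $\Sigma$. If $\cL_{F_L} H(X_0;0) > 0$, orbits that reach $\Sigma$ near $X_0$ slide along it briefly. For limit cycles, such a {\em grazing-sliding bifurcation} can create chaos immediately \cite{Ko05}. For quasiperiodic tori it cannot.

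\begin{theorem}[sliding]
Consider this Filippov system, with $\cL_{F_L} H(X_0;0) > 0$, $\omega$ irrational, and \eqref{eq:aAttr}--\eqref{eq:aTrans}. There is a neighbourhood $\cU$ of $\cT$ such that for all small $\mu > 0$ the return map $Q$ has an invariant Lipschitz circle, within $\cO(\mu)$ of $\cT$, that attracts all of $\Pi \cap \cU$. The restriction of $Q$ to this circle is a homeomorphism, so has zero topological entropy.
\label{th:sliding}
\end{theorem}

\section{Derivation of the normal form}
\label{sec:proof}

The proof of Theorem \ref{th:nf} has four steps. Step 1 decouples the phase from the contracting directions, and Step 2 accounts for a single impact. Step 3 shows that impacts are far enough apart for the contraction to overcome the square root. Step 4 magnifies the region in which impacts occur. Some estimates in Step 4 are more general than Theorem \ref{th:nf} requires, because in \S\ref{sec:windows} we need them arbitrarily close to grazing points. The letter $C$ denotes various constants independent of $\mu$.

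\begin{proof}[Proof of Theorem \ref{th:nf}]~
\step{1}{Coordinates adapted to the torus.}
With $\mu = 0$, parameterise the circle $\cT \cap \Pi$ by $\theta = \varphi_1 + \frac{\omega}{2}$. Then $P$ acts on it as $\theta \mapsto \theta + \omega$, and the free orbit of $\theta = 0$ passes through $X_0$.

We use the following standard facts \cite{Fe71,Fe77,HiPu77}. Suppose a $C^\infty$ diffeomorphism has a compact, normally attracting invariant manifold on which it is an isometry. Then the rate conditions of normal hyperbolicity hold to every order. So for any finite $L$ the manifold persists under small changes of a parameter, a neighbourhood of it is invariantly foliated by stable fibres, and the manifold and foliation are $C^L$ jointly in the point and the parameter. Below, {\em smooth} means $C^L$ with $L$ as large as we need.

Extend $\theta$ to be constant on stable fibres, and choose complementary coordinates $z$ that vanish on $\cT_\mu$. This is possible globally because an orientable vector bundle over a circle is trivial. Using a frame that is orthonormal in an adapted metric, for small $z$ and $\mu$ we have
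\begin{equation}
P(\theta,z) = \big( f(\theta), Z(\theta,z) \big), \qquad Z(\theta,0) = 0, \qquad \| \partial_z Z \| \le \lambda < 1.
\label{eq:P}
\end{equation}
Write $f(\theta) = \theta + \omega + \mu f_1(\theta) + \cO(\mu^2)$, and let $c$ be the mean of $f_1$. By \eqref{eq:aDio} and Fourier series, the equation $\psi(\theta + \omega) - \psi(\theta) = c - f_1(\theta)$ has a smooth solution. After replacing $\theta$ with $\theta + \mu \psi(\theta)$ we have $f(\theta) = \theta + \omega + c \mu + \cO(\mu^2)$. Therefore
\begin{equation}
\omega(\mu) = \omega + c \mu + \cO(\mu^2), \qquad
f(\theta) = \theta + \omega(\mu) + \cO(\mu^2), \qquad
f'(\theta) = 1 + \cO(\mu^2).
\label{eq:f}
\end{equation}

\step{2}{The discontinuity map.}
By \eqref{eq:aTouch}, $h > 0$ except near $(\theta,z) = (0,0)$. Near this point $h$ is smooth, and in Appendix \ref{app:disc} we show
\begin{equation}
h = a \theta^2 - \sigma \mu + \cO \left( |\theta|^3 + |\theta| \mu + \mu^2 + |z| \right), \qquad
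\partial_\theta h = 2 a \theta + \cO \left( \theta^2 + \mu + |z| \right).
\label{eq:h}
\end{equation}
In particular,
\begin{equation}
h(\theta,z) \le 0 \quad \text{implies} \quad \theta^2 + |h| \le C (|z| + \mu).
\label{eq:rough}
\end{equation}
Following \cite{No91,FrNo97}, write $Q = P \circ D$, where the {\em discontinuity map} $D$ is the identity for $h \ge 0$. We also show in Appendix \ref{app:disc} that for $h < 0$ there is exactly one impact during the turn, that $D$ is a local diffeomorphism there, and that
\begin{equation}
D(x) = x + \sqrt{-h(x)} \, B \big( x, \sqrt{-h(x)}; \mu \big),
\label{eq:D}
\end{equation}
where $B$ is smooth and the $\theta$-component of $B(0,0;0)$ is $b/\sqrt{a}$.

Since $\partial_\theta^2 h > 0$, the set of grazing points has measure zero. Off this set $Q$ is a local diffeomorphism, so
\begin{equation}
\text{the preimage under $Q$ of a set of measure zero has measure zero}.
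\label{eq:null}
\end{equation}

\step{3}{Impacts are far apart.}
Let $\rho_0$ be a small constant, let $s \le \rho \le \rho_0$, and put $N(\rho) = \lceil (\log \rho)^2 \rceil$. Consider an impact point $x = (\theta,z)$ with $|z| \le \rho^2$, and write $(\theta_j,z_j) = P^j(D(x))$ for $j \ge 0$. By \eqref{eq:rough} and \eqref{eq:D}, $\theta_0$ and $z_0$ are $\cO(\rho)$. By \eqref{eq:P} and \eqref{eq:f},
\[
|z_j| \le C \rho \lambda^j, \qquad \theta_j = j \omega + \cO(\rho + j \rho^2).
\]
For $1 \le j \le N(\rho)$ the distance from $j \omega$ to $\mathbb{Z}$ is at least $\gamma N(\rho)^{-\alpha}$. So if $\rho_0$ is small enough,
\begin{equation}
{\rm dist}(\theta_j,\mathbb{Z}) \ge \rho^{1/3} \ \text{ for } 1 \le j \le N(\rho), \qquad
|z_j| \le \rho^4 \ \text{ for } j \ge N(\rho).
\label{eq:apart}
\end{equation}
By \eqref{eq:rough}, an impact or grazing point with $|z| \le C \rho$ has $\theta = \cO(\rho^{1/2})$. Thus none occurs for $1 \le j \le N(\rho)$, and the next impact point, if there is one, has $|z| \le \rho^4$.

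Choose $\cU$ so that $|z| \le \rho_0^2$ on $\Pi \cap \cU$, and so that for small $\mu$ orbits from $\cU$ first reach $\Pi$ with $|z| \le \rho_0^2$. To each impact point of such an orbit assign the value $\rho = \max \{ s, |z|^{1/2} \}$. The value at the next impact point is at most $\max \{ s, \rho^2 \}$. So if there are infinitely many impact points, eventually they all have $\rho = s$ and $|z| \le s^4$, and between them $|z| \le C s$. If there are only finitely many, then $z \to 0$. During one turn the orbit consists of pieces of the free orbits through $x$ and $D(x)$, and $\cT_\mu$ is within $\cO(\mu)$ of $\cT$. This proves item 1, apart from the bound on $y$, which follows from \eqref{eq:rough} and \eqref{eq:E} below.

\step{4}{A blow-up of the impacting region.}
Let $E = -h/(a s^2)$. By \eqref{eq:asm} and \eqref{eq:h}, for bounded $y$ and $|\zeta| \le 1$,
\begin{equation}
E(y,\zeta) = 1 - y^2 + \cO(s), \qquad \text{in the $C^1$ norm}.
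\label{eq:E}
\end{equation}
Let $(y,\zeta)$ be any impact point with $|\zeta| \le 1$. Define $(\theta_j,z_j)$ as in Step 3, with $\rho = s$ and with $\theta_j$ lifted to $\mathbb{R}$, and let $y^+ = \theta_0/s$. By \eqref{eq:D},
\begin{equation}
y^+ = y + (b + \cO(s)) \sqrt{E} = k(y) + \cO(\sqrt{s}).
\label{eq:yplus}
\end{equation}
If $|y| \le 1 - \eta$, the last error improves to $\cO(s)$.

Fix $v_{\max} > 0$. To a point $(u,v) = \big( \frac{p - j \omega(\mu)}{s}, j s \big)$ of $\Lambda(\mu)$ with $0 < v \le v_{\max}$, associate the values $y' = (\theta_j - p)/s$ and $\zeta' = z_j/s^3$. These are the scaled coordinates of $(\theta_j,z_j)$. Since $j \mu^2 = \cO(s^3)$, \eqref{eq:f} gives
\begin{equation}
y' = y^+ - u + \cO(s^2).
\label{eq:yprime}
\end{equation}
By \eqref{eq:apart}, if $|y'| \le 2$ then $j > N(s)$ and $|\zeta'| \le s$. Together with \eqref{eq:rough} and \eqref{eq:E}, this shows
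\begin{equation}
\begin{aligned}
h(\theta_j,z_j) &< 0, && \text{if $|y'| \le 1 - C s$ for some $p$}, \\
h(\theta_j,z_j) &> 0, && \text{if $|y'| \ge 1 + C s$ for every $p$}.
\end{aligned}
\label{eq:hit}
\end{equation}

Next we differentiate with $(u,v)$ held fixed and $|y'| \le 2$. Let $(dy,d\zeta)$ be a tangent vector and put $\Delta = |dy| + |d\zeta|$. The $\cO(s)$ term in \eqref{eq:yplus} is a smooth function of $(y,\zeta,\sqrt{E})$ whose derivatives are $\cO(s)$, and $\sqrt{E} \le 2$. So by \eqref{eq:D} and \eqref{eq:E},
\[
dy^+ = dy - \frac{b y \, dy + \cO(s) \Delta}{\sqrt{E}}, \qquad
|d\theta_0| + |dz_0| \le \frac{C s \Delta}{\sqrt{E}}.
\]
By \eqref{eq:f}, $d\theta_i = (1 + \cO(s^3)) \, d\theta_0$ for $i \le j$. By \eqref{eq:P}, $|dz_{i+1}| \le \lambda |dz_i| + C |z_i| |d\theta_i|$, and hence $|dz_j| \le C (1+j) \lambda^j s \Delta / \sqrt{E}$. Since $j > N(s)$, we have $(1+j) \lambda^j \le s^4$ for small $s$. Thus
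\begin{equation}
dy' = dy - \frac{b y \, dy + \cO(s) \Delta}{\sqrt{E}}, \qquad
|d\zeta'| \le \frac{s \Delta}{\sqrt{E}}.
\label{eq:deriv}
\end{equation}

Finally suppose $y$ is $\eta$-regular for $\Lambda(\mu)$ and $|\zeta| \le 1$, and take $v_{\max} = \frac{1}{\eta}$. By \eqref{eq:E}, $E \ge \frac{\eta}{2}$, so $(y,\zeta)$ is an impact point. By \eqref{eq:yplus}--\eqref{eq:hit}, the next impact point is the one associated with the lattice point in \eqref{eq:regular}, and the same is true for points near $(y,\zeta)$. Now \eqref{eq:nf} follows from \eqref{eq:yplus}, \eqref{eq:yprime}, and \eqref{eq:deriv}.
\end{proof}

\section{Periodic and chaotic windows}
\label{sec:windows}

Condition \eqref{eq:window} says that $\Lambda(\mu)$ has a primitive point $(u,v)$ with $u_1 \le u \le u_2$ and $0 < v \le v_1$. We first explain how this point controls the sequence of impacts, then prove the two items of Theorem \ref{th:windows}. All constants in this section are uniform in $(u,v)$.

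\subsection{Rows of the lattice}

Consider any unimodular lattice with such a primitive point. For a lattice point $(u',v')$ the determinant $\ell = u' v - u v'$ is an integer, and
\begin{equation}
u' = \frac{\ell}{v} + \frac{u v'}{v}.
\label{eq:row}
\end{equation}
We call the set of lattice points with a given $\ell$ a {\em row}. Since $(u,v)$ is primitive, every $\ell \in \mathbb{Z}$ occurs and each row is a coset of $\mathbb{Z}(u,v)$. Let $\eta_1 = \frac{1}{v_1} - 1 - m > 0$.

\begin{lemma}
Suppose $Y \le m$ and $Y - i u \ge -1$ for an integer $i \ge 1$. Then $|Y - u'| \ge 1 + \eta_1$ for every lattice point with $\ell \ne 0$ and $0 < v' \le i v$.
\label{le:rows}
\end{lemma}

\begin{proof}
We use \eqref{eq:row}. If $\ell \ge 1$, then $Y - u' \le m - \frac{1}{v_1} = -1 - \eta_1$. If $\ell \le -1$, then $Y - u' \ge Y - i u + \frac{1}{v_1} \ge m + \eta_1$.
\end{proof}

\begin{lemma}
Suppose \eqref{eq:window} holds with $u_2 < 1$ and $\mu$ small. Then every orbit from $\Pi \cap \cU$ has infinitely many impact points. If $(y,\zeta)$ is an impact point with $|\zeta| \le 1$, the next impact point $(y',\zeta')$ is reached within $v_{\max}/s$ turns, where $v_{\max} = \frac{1}{u_1} + 3$, and
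\begin{equation}
y' = k(y) - u + \cO(\sqrt{s}) \qquad \text{or} \qquad y' \ge 1 - u - \cO(\sqrt{s}).
\label{eq:dichotomy}
\end{equation}
\label{le:next}
\end{lemma}

\begin{proof}
Given any $Y \in \mathbb{R}$, choose $\ell$ so that $0 \le Y - \frac{\ell}{v} - u < \frac{1}{v}$. List the points of row $\ell$ with $v' > 0$ in order of increasing $v'$. The first has $v' \le v$. So the values $Y - u'$ start in $[0,\frac{1}{v} + u)$ and decrease in steps of $u < 1$. Hence one of them lies in $[-\frac{1}{2},\frac{1}{2}]$ and has $v' \le \frac{1}{u} + 3 v \le v_{\max}$.

With $Y = y^+$, \eqref{eq:yprime} and \eqref{eq:hit} give the bound on the number of turns. An orbit with only finitely many impact points would eventually follow $P$ with $|\zeta| \le 1$. Taking $Y$ to be its value of $\theta/s$, and using \eqref{eq:f} and \eqref{eq:E}, we would obtain a further impact point, which is a contradiction.

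Now let $(u',v')$ be the lattice point associated with $(y',\zeta')$, and recall $|y'| \le 1 + C s$. If $v' > v$, then $(u' - u, v' - v)$ corresponds to an earlier turn, at which the scaled phase was $y' + u + \cO(s^2)$. This was not an impact point, so $|y' + u| \ge 1 - \cO(s)$. Since $y' + u \ge -1 + u_1 - C s$, we get $y' \ge 1 - u - \cO(s)$.

If $v' \le v$, we use \eqref{eq:row} and $y' = k(y) - u' + \cO(\sqrt{s})$. The case $\ell \ge 1$ gives $y' \le -1 - \eta_1 + \cO(\sqrt{s})$, so cannot occur. The case $\ell = 0$ is the first alternative in \eqref{eq:dichotomy}. The case $\ell \le -1$ gives $y' \ge m - u - \cO(\sqrt{s})$, which implies the second.
\end{proof}

\subsection{Stable periodic motion}

\begin{proof}[Proof of Theorem \ref{th:windows}, item 1]
The map $g(y) = k(y) - u$ has fixed points $\pm y^*$, where $y^* = \sqrt{1 - u^2/b^2}$. The inequalities $\uPD < u < b$ are equivalent to $0 < y^* < \frac{2}{\sqrt{4+b^2}}$, and so to $|k'(y^*)| < 1$. By Lemma \ref{le:rows} with $i = 1$, there is a closed interval $I$ centred at $y^*$ whose points are $\eta$-regular for a fixed $\eta$, and on which $T_{\Lambda(\mu)} = g$ and $|g'| < 1$. By \eqref{eq:nf}, for small $\mu$ the map $R$ sends $I \times \{ |\zeta| \le 1 \}$ into itself and has $\| \rD R \| < 1$. Its fixed point gives the required orbit, whose period is $v/s = q$.

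Now suppose also $\frac{b^2}{m} < u_1$ and $u_2 < 1$. Then $g \le m - u < \frac{1}{m}$ on $[-1,1]$, and $g(1) > 0$. By concavity, $g$ maps $(-y^*,1]$ into $(-y^*,\frac{1}{m})$. On the latter interval $g$ is increasing and moves every point toward $y^*$. So the iterates of $g$ converge to $y^*$ uniformly on compact subsets of $(-y^*,1]$.

Fix a small $\delta > 0$, and consider impact points with $|\zeta| \le 1$. If $y \ge -y^* + \delta$, then $y' = g(y) + \cO(\sqrt{s})$ by Lemma \ref{le:rows} and \eqref{eq:yplus}--\eqref{eq:hit}. So after a bounded number of impacts we have $y \in I$, and the orbit converges to the periodic orbit. If $y \le -y^* - \delta$, then by \eqref{eq:dichotomy} either $y' > 0$, or $y'$ is less than $y$ by a fixed amount. The latter cannot continue indefinitely, so again the orbit converges.

For any other orbit, all late impact points have $|y + y^*| < \delta$. Here \eqref{eq:nf} holds with $T_{\Lambda(\mu)} = g$ and $g' > 1$. So if two points of this region differ by at least as much in $y$ as in $\zeta$, the same is true of their images, and the difference in $y$ grows by a fixed factor. Hence for each $\zeta$, at most one $y$ remains in the region forever. By Fubini's theorem and \eqref{eq:null}, these orbits form a set of measure zero.
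\end{proof}

\subsection{Robust chaos}

The function $k$ has a critical point, so the normal form is not expanding. The idea is that with $u < \uch$, each orbit visits the non-expanding region only finitely many times.

\begin{proof}[Proof of Theorem \ref{th:windows}, item 2]~
\step{1}{The non-expanding region is transient.}
Fix $y_1$ with $\frac{2}{\sqrt{4+b^2}} < y_1 < 1 - u_2$. Then
\[
\kappa = \frac{b y_1}{\sqrt{1 - y_1^2}} > 2,
\]
and $k' \le 1 - \kappa < -1$ on $[y_1,1)$. The ratio $\frac{b}{u} \sqrt{1 - (1-u)^2}$ is decreasing in $u$, and equals $2 + \sqrt{4+b^2}$ at $u = \uch$. Therefore
\begin{equation}
b \sqrt{1 - (1-u)^2} > 4 u.
\label{eq:4u}
\end{equation}
So $k(y) - u \ge y + 3 u$ for $|y| \le y_1$, while $k(y) \ge 1$ for $y \ge y_1$.

By Theorem \ref{th:nf} we may assume all impact points have $|\zeta| \le 1$. Since $1 - u_2 > y_1$, for small $\mu$ \eqref{eq:dichotomy} has two consequences. If $|y| \le y_1$, then $y' \ge y + 2 u_1$ or $y' > y_1$. If $y > y_1$, then $y' > y_1$. So each orbit has only finitely many impact points with $|y| \le y_1$.

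\step{2}{An invariant expanding cone.}
Consider an impact point with $|y| > y_1$ and a tangent vector in the cone $|d\zeta| \le |dy|$. Here $\sqrt{E} \le \sqrt{1 - y_1^2} + \cO(s)$, so \eqref{eq:deriv} gives
\[
|dy'| \ge \frac{b y_1 - \sqrt{E} - \cO(s)}{\sqrt{E}} \, |dy|
\ge \big( \kappa - 1 - \cO(s) \big) \frac{\sqrt{1 - y_1^2}}{\sqrt{E}} \, |dy|, \qquad
|d\zeta'| \le \frac{2 s}{\sqrt{E}} \, |dy|.
\]
Thus for small $\mu$ we have $|d\zeta'| \le |dy'|$ and $|dy'| \ge \frac{\kappa}{2} |dy|$, however small $E$ is.

Suppose the orbit of $x$ has no grazing point. By \eqref{eq:null} this is so for almost every $x$. Then $\rD Q^j(x)$ is invertible for all $j$. So some tangent vector at $x$ is carried into the cone at an impact point beyond the transient of Step 1. From then on $|d\theta|$ grows by a factor of at least $\frac{\kappa}{2}$ from each impact point to the next. By Lemma \ref{le:next} this takes at most $v_{\max}/s$ turns, during which $P$ changes $|d\theta|$ only by a factor $1 + \cO(s^3)$. So the left side of \eqref{eq:lyap} is at least $\frac{s}{v_{\max}} \log \frac{\kappa}{2}$.

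\step{3}{A horseshoe.}
On $[1-u,1]$ the function $k$ decreases from a value greater than $1 + 3u$, by \eqref{eq:4u}, to the value $1$. So for a small fixed $\eta$, the interior of $J = [1 - u + \eta, 1 - \eta]$ contains every $y \in [1-u,1]$ with $1 + u \le k(y) \le 1 + 3u$. For $i = 2,3$, let $J_i = \{ y \in J \mid k(y) - i u \in J \}$. This interval lies in the interior of $J$, and is mapped onto $J$ by $k - i u$. For $y \in J_i$ and $i' < i$ we have $k(y) - i' u \ge 1 + \eta$. So by Lemma \ref{le:rows}, the points of $J_i$ are $\eta$-regular with lattice point $(iu,iv)$.

Write $R = (R_1,R_2)$. By \eqref{eq:nf}, for $y' \in J_2 \cup J_3$ and $|\zeta| \le 1$ the equation $R_1(y,\zeta) = y'$ has a unique solution $y = \Psi_i(y',\zeta)$ in $J_i$. Its derivatives satisfy $|\partial_{y'} \Psi_i| \le \frac{1}{\kappa - 1} + \cO(s)$ and $\partial_\zeta \Psi_i = \cO(s)$, and also $\rD R_2 = \cO(s)$. So given $(i_j) \in \{ 2,3 \}^{\mathbb{Z}}$, the map
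\[
(y_j,\zeta_j)_{j \in \mathbb{Z}} \mapsto \big( \Psi_{i_j}(y_{j+1},\zeta_j), \, R_2(y_{j-1},\zeta_{j-1}) \big)_{j \in \mathbb{Z}}
\]
is a contraction of $\prod_j \left( J_{i_j} \times \{ |\zeta| \le 1 \} \right)$ in the supremum norm. Its fixed point is an orbit of $R$ that makes $i_j q$ turns between impacts $j$ and $j+1$.
\end{proof}

\section{The density of the windows}
\label{sec:density}

Let $\nu$ be the ${\rm SL}_2(\mathbb{R})$-invariant probability measure on the space of unimodular lattices. We use two known results.
\begin{itemize}
\item
For almost every $\omega$, the path $\left[ \begin{smallmatrix} {\rm e}^t & 0 \\ 0 & {\rm e}^{-t} \end{smallmatrix} \right] \left[ \begin{smallmatrix} 1 & -\omega \\ 0 & 1 \end{smallmatrix} \right] \mathbb{Z}^2$, $t \ge 0$, is equidistributed. That is, the time average of every continuous, compactly supported function converges to its integral with respect to $\nu$ \cite[Theorem 1.1]{KlSh17}.
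\item
The $\nu$-average of the number of primitive lattice points in a rectangle is $\frac{6}{\pi^2}$ times its area \cite{Si45}.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{th:cascade}]~
\step{1}{Equidistribution of $\Lambda(\mu)$.}
Let $\omega$ be as in the first result. By \eqref{eq:lattice},
\[
\Lambda(\mu) = \begin{bmatrix} 1 & \frac{\omega - \omega(\mu)}{s^2} \\ 0 & 1 \end{bmatrix}
\begin{bmatrix} s^{-1} & 0 \\ 0 & s \end{bmatrix}
\begin{bmatrix} 1 & -\omega \\ 0 & 1 \end{bmatrix} \mathbb{Z}^2.
\]
By \eqref{eq:f}, as $\mu \to 0$ the first matrix converges to a fixed shear, and this preserves $\nu$. Also $t = -\log s$ is an affine function of $\log \mu$. So $\Lambda(\mu)$ is equidistributed with respect to $d\mu/\mu$. In particular, for any open set $V$ of lattices, $\{ \mu \mid \Lambda(\mu) \in V \}$ has lower logarithmic density at least $\nu(V)$.

\step{2}{The lower bounds.}
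If $u_2 v_1 < 1$, a unimodular lattice has at most one primitive point in $(u_1,u_2) \times (0,v_1)$, because two would have a non-zero integer determinant of modulus less than $1$. So the lattices with such a point form an open set of measure $\frac{6}{\pi^2} (u_2 - u_1) v_1$.

Let $M_{\rm ch}$ be the union, over all $u_1 < u_2 < \uch$ and $v_1 < \frac{1}{1+m}$, of the values $\mu < \mu_0$ for which \eqref{eq:window} holds with strict inequalities. Item 2 follows from Theorem \ref{th:windows} and Step 1, on letting $u_1 \to 0$, $u_2 \to \uch$, and $v_1 \to \frac{1}{1+m}$.

Let $\cS$ be the set of lattices for which $T_\Lambda$ has a regular fixed point with $|k'(y)| < 1$, and define $\Phi(b) = \nu(\cS)$. By Lemma \ref{le:rows}, $\cS$ contains all lattices with a primitive point in $(\uPD,b) \times (0,\frac{1}{1+m})$. This gives \eqref{eq:densPer}.

\step{3}{The exact density of $M_{\rm per}$.}
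Call $\Lambda$ {\em typical} if it has the following two properties.
\begin{itemize}
\item[(a)] No non-zero point of $\Lambda$ lies on a coordinate axis.
\item[(b)] If $(u,v)$ and $(u',v')$ are non-zero points of $\Lambda$, and $|y| < 1$ satisfies $k(y) - u = y$, then $|k'(y)| \ne 1$ and $|k(y) - u'| \ne 1$.
\end{itemize}
If (b) fails, then $u \in \{ b, \uPD \}$ or $1 - u^2/b^2 = (u' - u \pm 1)^2$. For given integer coordinates of the two points, these are non-trivial polynomial equations in the first row of a basis matrix of $\Lambda$. Property (a) is similar. So $\nu$-almost every lattice is typical.

Suppose $y$ is regular for a typical lattice $\Lambda$, with lattice point $(u,v)$. The closed rectangle $|k(y) - u'| \le 1$, $0 \le v' \le v$, contains no other lattice point, except possibly the origin. So there exists $\eta > 0$ such that points near $y$ are $\eta$-regular for lattices near $\Lambda$, with a lattice point near $(u,v)$.

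Now suppose $\mu_i \to 0$ and $\Lambda(\mu_i) \to \Lambda$, where $\Lambda$ is typical. We claim that for large $i$, $\mu_i \in M_{\rm per}$ if and only if $\Lambda \in \cS$. If $\Lambda \in \cS$, then by the previous paragraph and \eqref{eq:nf}, $R$ is a contraction of a small box about the fixed point, so $\mu_i \in M_{\rm per}$.

Conversely, suppose $\mu_i \in M_{\rm per}$ along a subsequence. Let $(y_i,\zeta_i)$ be the impact point of the periodic orbit. We have $|\zeta_i| \le 1$ by Theorem \ref{th:nf}, and can assume $y_i \to y \in [-1,1]$. By (a) and Kronecker's theorem, $\Lambda$ has a point with $v' > 0$ and $|k(y) - u'| < \frac{1}{2}$. So by \eqref{eq:yplus}--\eqref{eq:hit}, the lattice points associated with the returns of $(y_i,\zeta_i)$ are bounded. We can assume they converge to a non-zero $(u,v) \in \Lambda$, and then $k(y) - u = y$. By (a), $v > 0$ and $u \ne 0$, so $|y| < 1$. No point of $\Lambda$ with $0 < v' < v$ has $|k(y) - u'| < 1$, as it would produce an earlier impact. With (a) and (b), this shows that $y$ is regular. Linear stability and \eqref{eq:nf} give $|k'(y)| \le 1$, and by (b) the inequality is strict. Thus $\Lambda \in \cS$, which proves the claim.

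By the claim, each typical $\Lambda \in \cS$ has a neighbourhood $V$ such that all sufficiently small $\mu$ with $\Lambda(\mu) \in V$ belong to $M_{\rm per}$. Finite unions of these neighbourhoods have measure arbitrarily close to, or greater than, $\nu(\cS)$. So by Step 1, $M_{\rm per}$ has lower logarithmic density at least $\nu(\cS)$. In the same way its complement has lower logarithmic density at least $1 - \nu(\cS)$. Hence the density exists and equals $\Phi(b)$.
\end{proof}

\section{Grazing-sliding bifurcations of tori}
\label{sec:sliding}

Sliding displaces an orbit by an amount proportional to $h$, instead of $\sqrt{-h}$ \cite{DiKo02}. The derivative of the discontinuity map is then bounded, although it is not close to the identity. So a fixed number of turns between sliding segments is enough to apply Hadamard's graph transform.

\begin{proof}[Proof of Theorem \ref{th:sliding}]
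We use the coordinates \eqref{eq:P}, in which $f(\theta) = \theta + \omega + \cO(\mu)$ in the $C^1$ norm. Neither these nor \eqref{eq:h} and \eqref{eq:rough} require \eqref{eq:aDio}. By Appendix \ref{app:disc}, $Q = P \circ D$, where now
\begin{equation}
D(x) = x - h(x) \, B \big( x, \sqrt{-h(x)}; \mu \big), \qquad \text{for } h(x) < 0,
\label{eq:Dslide}
\end{equation}
for some smooth $B$. Thus $D$ is Lipschitz. Let $\rho > 0$ be small and $\mu \le \rho^2$. By \eqref{eq:h} and \eqref{eq:rough}, on the set $\mathcal{N} = \{ |z| \le \rho^2 \}$, and where the derivatives exist,
\[
|D - {\rm id}| \le C_1 (|z| + \mu), \qquad
\| \partial_\theta (D - {\rm id}) \| \le C_1 \rho, \qquad
\| \partial_z (D - {\rm id}) \| \le C_1,
\]
with $C_1$ independent of $\rho$. Fix $N$ so that $(1 + C_1) \lambda^N \le \frac{1}{8}$.

Since $\omega$ is irrational, if $\rho$ is small then an orbit from $\mathcal{N}$ has $h \le 0$ at most once in $N$ turns. Write $(\hat{\theta},\hat{z}) = Q^N(\theta,z)$. Then
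\begin{equation}
|\hat{z}| \le \tfrac{1}{8} |z| + C_1 \mu,
\label{eq:zhat}
\end{equation}
so $Q^N$ maps $\mathcal{N}$ into itself for small $\mu$. Off a set of measure zero we can differentiate $Q^N$ by the chain rule, using $\partial_\theta Z = \cO(\rho^2)$. As $Q^N$ is Lipschitz, it follows that the differences between any two points of the lift of $\mathcal{N}$ satisfy
\[
|\delta \hat{\theta} - \delta \theta| \le \ee |\delta \theta| + C_2 |\delta z|, \qquad
|\delta \hat{z}| \le \ee |\delta \theta| + \tfrac{1}{4} |\delta z|,
\]
where $\ee = \cO(\rho)$ and $C_2$ is independent of $\rho$. Fix $\rho$ so that $\ee (1 + 2 C_2) \le \frac{1}{4}$.

Consider graphs over $\mathbb{T}$ in $\mathcal{N}$ with Lipschitz constant $2 \ee$. Along such a graph, $|\delta \hat{\theta} - \delta \theta| \le \frac{1}{4} |\delta \theta|$ and $|\delta \hat{z}| \le \frac{3}{2} \ee |\delta \theta|$. So $Q^N$ maps it homeomorphically onto another such graph. A point at vertical distance $d$ from the first graph maps to a point at vertical distance at most $\frac{d}{4} + 2 \ee C_2 d \le \frac{d}{2}$ from the second. Hence there is a unique $Q^N$-invariant graph $\Gamma$ of this type, and it attracts $\mathcal{N}$ uniformly.

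By \eqref{eq:zhat}, $z = \cO(\mu)$ on $\Gamma$. So $Q(\Gamma)$ is a $Q^N$-invariant subset of $\mathcal{N}$, and therefore lies in $\Gamma$. Since $Q^N$ is a homeomorphism of $\Gamma$, so is $Q$.
\end{proof}

\section{A self-excited oscillator with a vibrating stop}
\label{sec:example}

Consider the van der Pol equation
\[
\ddot{\chi} = \epsilon \left( 1 - \chi^2 \right) \dot{\chi} - \chi, \qquad \epsilon > 0.
\]
It has a hyperbolic attracting limit cycle, of period $T_1$ say, on which $\chi$ attains its maximum $\chi_0$ once, with $\ddot{\chi} = -\chi_0$. Place a stop at $\chi_0 - \mu + \delta (1 - \cos \omega_{\rm f} t)$, where $\delta, \omega_{\rm f} > 0$, and suppose impacts obey Newton's law with coefficient of restitution $r \in (0,1]$.

With $X = (\chi,\dot{\chi},\varphi_2)$ and $\varphi_2 = \frac{\omega_{\rm f} t}{2 \pi}$, this system has the form \eqref{eq:sys} with
\[
H = \chi_0 - \mu + \delta (1 - \cos 2 \pi \varphi_2) - \chi, \qquad W = (0, 1+r, 0).
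\]
The torus is the product of the limit cycle with the $\varphi_2$-circle, and does not depend on $\mu$. It has $\Omega = \big( \frac{1}{T_1}, \frac{\omega_{\rm f}}{2 \pi} \big)$ and $\sigma = 1$. At $X_0$ we have $\partial K/\partial \varphi_1 = (0,-\chi_0,0)/\Omega_1$, thus
\[
A = \begin{bmatrix} \chi_0/\Omega_1^2 & 0 \\ 0 & \delta \omega_{\rm f}^2/\Omega_2^2 \end{bmatrix}, \qquad
w = \begin{bmatrix} -(1+r) \Omega_1/\chi_0 \\ 0 \end{bmatrix}, \qquad
b = (1+r) \sqrt{\frac{\delta \omega_{\rm f}^2}{\chi_0}}.
\]
The quantity under the square root is the ratio of the magnitudes of the accelerations of the stop and the oscillator at the moment of grazing.

Conditions \eqref{eq:aAttr}--\eqref{eq:ab} always hold, and $\omega = \frac{2 \pi}{\omega_{\rm f} T_1}$. So Theorem \ref{th:cascade} applies for every $\epsilon$, $\delta$, and $r$, and almost every $\omega_{\rm f}$. For example, if $b = 1$, then on a logarithmic scale more than $13\%$ of small values of $\mu$ give a stable single-impact periodic solution, and more than $2.6\%$ give chaos for almost every initial point near the torus.

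\section{Summary and discussion}
\label{sec:conc}

The dynamics created when a Diophantine torus grazes an impacting surface are governed by the constant $b$ and the lattice $\Lambda(\mu)$. The dimension of phase space and the rates of contraction, which are decisive for periodic grazing, do not appear in the normal form. A local attractor always persists. For almost every rotation number, stable periodic motion and robust chaos each occur for a positive proportion of the scales of $\mu$. With sliding in place of impacts, the torus survives.

The windows of Theorem \ref{th:windows} do not cover the whole $\mu$-axis. It is natural to ask whether, for almost every lattice, each attractor of $T_\Lambda$ is either periodic or carries an absolutely continuous invariant measure. We have not constructed a physical measure in the chaotic windows. Also, the additional condition in item 1 of Theorem \ref{th:windows} can only be met when $b^2 < m$, so for larger $b$ we have not excluded attractors that coexist with the stable periodic orbit.

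Badly approximable rotation numbers satisfy Theorems \ref{th:nf} and \ref{th:windows}, but are not covered by Theorem \ref{th:cascade}, because $\Lambda(\mu)$ then stays in a compact set. The case $b = 0$, which arises when both frequencies are imposed by external forcing, calls for a different analysis, as do tori with three or more frequencies.

\appendix

\section{The discontinuity maps}
\label{app:disc}

Here we verify \eqref{eq:h}, \eqref{eq:D}, and \eqref{eq:Dslide}. The leading-order forms of the two maps are well known \cite{DiBu08,No91,DiKo02}, but we also need control of their derivatives.

Label each point near $X_0$ by the point $x \in \Pi$ from which its free orbit started, and by the time elapsed. Since $\cL_F^2 H(X_0;0) = \Omega^{\sf T} A \Omega > 0$, the function $H$ has a non-degenerate minimum along each nearby free orbit. So $h$ is smooth, and by the Morse lemma with parameters we can replace time with a smooth coordinate $\tau$ for which
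\[
H = h(x) + \tau^2, \qquad \cL_F \tau > 0.
\]
Then $\cL_F H = 2 \tau \cL_F \tau$, and at $X_0$ the value of $2 \cL_F \tau$ is $\beta = \sqrt{2 \Omega^{\sf T} A \Omega}$.

With $\mu = 0$ and $e_1 = (1,0)$,
\[
h(\theta,0) = \min_t \tfrac{1}{2} (\theta e_1 + t \Omega)^{\sf T} A (\theta e_1 + t \Omega) + \cO(|\theta|^3)
= \frac{\Omega_2^2 \det A}{2\, \Omega^{\sf T} A \Omega} \, \theta^2 + \cO(|\theta|^3).
\]
For general $\mu$, the minimum of $h(\theta,0)$ is the minimum of $H$ on $\cT_\mu$. So $\partial_\mu h = -\sigma$ at the origin, and \eqref{eq:h} follows from Taylor's theorem.

Suppose $h(x) < 0$, and let $\xi = \sqrt{-h(x)}$. The orbit of $x$ reaches $\Sigma$ transversally at $(x,-\xi)$. The reset law is smooth and is the identity on $\tau = 0$. So it sends $(x,-\xi)$ to $(x + \xi B, -\xi + \xi B_\tau)$, where $B$ and $B_\tau$ are smooth functions of $(x,\xi;\mu)$ whose values at the origin are $-\beta \cL_W x$ and $-\beta \cL_W \tau$. By \eqref{eq:aRest}, $\beta \cL_W \tau = -1 - r$ at $X_0$. Hence the new value of $\tau$ is $(r + o(1)) \xi > 0$. The orbit therefore leaves $\Sigma$ transversally, and $H$ increases until it is away from $X_0$. This proves \eqref{eq:D}. The Jacobian determinant of the reset law at $X_0$ is $1 + \cL_W \cL_F H = -r \ne 0$, so $D$ is a local diffeomorphism for $h < 0$.

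With $\mu = 0$, regard $\theta$ as a function near $X_0$ that is constant along free orbits. On $\cT$ it equals $\varphi_1 - \omega \varphi_2$. It is constant on the strong stable fibre of $X_0$, whose tangent space is $E^s$. So $\cL_W \theta = w_1 - \omega w_2$ at $X_0$. By \eqref{eq:ab} and \eqref{eq:asm}, the $\theta$-component of $B(0,0;0)$ is $\beta (\omega w_2 - w_1) = b/\sqrt{a}$.

For the Filippov system, the sliding vector field is
\[
F + \frac{\cL_F H}{\cL_F H - \cL_{F_L} H} \, (F_L - F).
\]
This differs from $F$ by $\tau$ times a smooth vector field. So along its orbits $dx/d\tau$ is $\tau$ times a smooth function. The orbit of $x$ slides from $\tau = -\xi$ to $\tau = 0$, then leaves $\Sigma$ under $F$. The resulting change in $x$ is a smooth function of $(x,\xi;\mu)$ that vanishes to second order at $\xi = 0$. So it has the form $\xi^2 B(x,\xi;\mu)$, which is \eqref{eq:Dslide}.

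\end{document}
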